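\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\bZ{\mathbb Z}
\def\bQ{\mathbb Q}
\def\bF{\mathbb F}
\def\bG{\mathbb G}
\def\cP{\mathcal P}
\def\cO{\mathcal O}
\def\cJ{\mathcal J}
\def\cG{\mathcal G}
\def\hp{^{\widehat p}}
\def\ra{\rightarrow}

\begin{document}

\title{Arithmetic Laplacians and the Frobenius endomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buium and Simanca determined the linear arithmetic partial differential
equations, relative to a finite set of primes, on the additive group, the
multiplicative group, and elliptic curves. We give a short proof of their
theorem that treats the three groups together. The existence of the
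arithmetic Laplacian, and the fact that it generates all the equations, are
both read off from the minimal equation of the Frobenius endomorphism. The
hypothesis of ordinary reduction turns out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main concepts and results}
In \cite{BS}, Buium and Simanca extended the arithmetic differential calculus
of \cite{char} from one prime to a finite set of primes $\cP$. Their base ring
is $R=\bigcap_{p\in\cP}\bZ_{(p)}$. Each $p\in\cP$ contributes a Fermat
quotient operator $\delta_p$ and a lift of Frobenius $\phi_p$. A
{\it $\delta_{\cP}$-function} on a smooth $R$-scheme is a family of $p$-adic
formal functions on its jet space, one for each $p\in\cP$, all having the same
Taylor expansion along a given $R$-point. On a group, the additive
$\delta_{\cP}$-functions are called {\it $\delta_{\cP}$-characters}. They are
the linear equations of the theory.

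Let $G$ be $\bG_a$, $\bG_m$, or an elliptic curve $E$ over $R$, and let
$s=0,1,2$, respectively. The main theorem of \cite{BS} has two parts:
\begin{enumerate}
\item[(A)] There is a $\delta_{\cP}$-character $\psi_G$ of order
$(s,\ldots,s)$ with a {\it Dirac decomposition}
$\psi_G=(\bar\psi_{\bar p}\psi_p)_{p\in\cP}$. Here $\psi_p$ is a character of
order $s$ for the single prime $p$, and $\bar\psi_{\bar p}$ is the product of
the Euler factors of $G$ at the other primes of $\cP$.
\item[(B)] Every $\delta_{\cP}$-character of $G$ equals $\rho\psi_G$ for a
unique $\rho\in R[\phi_p:p\in\cP]$.
\end{enumerate}
It comes with two complements:
\begin{enumerate}
\item[(C)] For $G\neq\bG_a$, the character $\rho\psi_G$ can be analytically
continued along $P\in G(R)$ exactly when $P$ is torsion or the coefficients of
$\rho$ add up to zero. For $G=\bG_a$ it can be continued along every $P$.
\item[(D)] The solutions of $\psi_G=0$ in completed cyclotomic rings are the
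torsion points.
\end{enumerate}
These are Theorems 3.1, 3.3, 3.4, 3.6, 3.7, 3.8 and 3.10 of \cite{BS}. For
$G=E$, statements (B) and (C) are proved there when all primes of $\cP$ are
ordinary. We prove (A)--(D) with no condition on $\cP$ other than good
reduction.

\subsection{The method and earlier work}
The only earlier proof of (B) known to us is that of \cite{BS}, which takes
the groups one at a time. For elliptic curves it imports $\psi_p$ and its
expansion from \cite{char,frob}. It then obtains (B) from the $L$-function of
$E$, the Honda--Hill theorem, Hazewinkel's functional equation lemma, and a
computation with Dirichlet series. Borger and Buium \cite{BB} later
interpreted $\psi_G$ as a primitive of a global $1$-form.

None of these tools is used here. We let a polynomial $\Lambda$ in the
$\phi_p$, with integer coefficients, act on the universal point $\xi$ of $G$
through the group law, and take the logarithm $l$ only afterwards. Modulo $p$,
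the operator $\phi_p$ becomes the Frobenius endomorphism $\pi$. For $G=E$,
this gives
$$
p\mid l(\Lambda\xi)\quad\Longleftrightarrow\quad
\Lambda\xi\equiv 0 \bmod p\quad\Longleftrightarrow\quad
(\phi_p^2-a_p\phi_p+p)\mid\Lambda\, .
$$
Read from right to left, this rests on Hasse's relation $\pi^2-a_p\pi+p=0$,
and it yields (A). Read from left to right, it rests on the fact that
$\deg\pi=p$ is not a square, and it yields (B).

The passage between congruences for logarithms and congruences for points
goes back to Honda \cite{honda}. Applying the characteristic polynomial of
Frobenius to a lift of Frobenius is a device familiar from Coleman's
integration theory \cite{coleman}, and from Hrushovski's proof of the
Manin--Mumford conjecture \cite{hru}. For one prime, characters have recently
been studied through rigid analysis \cite{DS} and isocrystals \cite{GPS}, and
we claim no priority for formula (\ref{psip}) below. From \cite{BS} we keep
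the definitions, the idea of Lemma \ref{expansion}, the way the $\psi_p$ are
assembled into $\psi_G$, and the elementary steps that precede and follow the
divisibility argument. Our proofs of (C) and (D) are also theirs in substance.
All of these arguments are given in full. As in \cite{BS}, the ``only if''
half of (C) quotes the transcendence theorems of Mahler and Bertrand. Nothing
else depends on those theorems.

\subsection{$p$-adic notation}
The letters $p,q$ denote primes of $\cP$, and a superscript $\widehat p$
denotes $p$-adic completion. Orders are vectors $r=(r_p)\in\bZ_+^{\cP}$. The
standard basis vectors are the $e_p$, and $e=\sum e_p$. We put
$\cP^r=\prod p^{r_p}$. For $n=\cP^i$ we write $\phi_n=\prod\phi_p^{i_p}$ and
$\delta^i=\prod\delta_p^{i_p}$, the latter product being taken in a fixed
order. The polynomial ring over a ring $K$ in the commuting symbols $\phi_p$
is $K[\phi]=\bigoplus_n K\phi_n$. The sum of the coefficients of
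$\Lambda\in K[\phi]$ is written $\Lambda(1)$.

\subsection{Structure of the paper}
The definitions are recalled in \S 2, where we also check that a function is
determined by its expansion. Statements (A)--(D) are proved in \S 3. In \S 4
we comment on the proof, and use it to answer a question of \cite{BS} about
curves of higher genus.

\section{Main concepts}

\subsection{$\delta_{\cP}$-rings}
A {\it $p$-derivation} from a ring $A$ to an $A$-algebra is a map $\delta_p$
such that $\delta_p1=0$ and
\begin{align*}
\delta_p(a+b)&=\delta_pa+\delta_pb-\sum_{0<j<p}\frac1p\binom pj a^jb^{p-j}\, ,\\
\delta_p(ab)&=a^p\delta_pb+b^p\delta_pa+p\,\delta_pa\,\delta_pb\, .
\end{align*}
The map $\phi_p(a)=a^p+p\delta_pa$ is then a ring homomorphism. A
{\it prolongation system} is an inductive system of $R$-algebras $(B^r)$ with
$p$-derivations $\delta_p:B^r\ra B^{r+e_p}$ that respect the transition maps
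and satisfy
$$
\delta_p\delta_qa-\delta_q\delta_pa=C_{p,q}(a,\delta_pa,\delta_qa)\, .
$$
Here $C_{p,q}$ is the integer polynomial for which this relation, multiplied
by $pq$, becomes $\phi_p\phi_qa=\phi_q\phi_pa$. A constant prolongation system
is a {\it $\delta_{\cP}$-ring}.

\subsection{$\delta_{\cP}$-jet spaces}
The {\it jet spaces} of $U={\rm Spec}\,R[x]/(F)$, where $x$ and $F$ are
finite tuples, are the schemes
$$
\cJ^r(U)={\rm Spec}\,R[\delta^ix:i\leq r]/(\delta^iF:i\leq r)\, .
$$
Their rings of functions form the universal prolongation system receiving a
map from $\cO(U)$. We write $\cJ^j_{\{p\}}$ for the same construction with
$\delta_p$ alone. Two general facts will be used.
\begin{enumerate}
\item[(J1)] The functor $\cJ^r$ preserves \'etale maps; cf. \cite{borger} and
\cite[Proposition 3.1]{BB}.
\item[(J2)] If $V$ is affine with \'etale coordinates $y$, then
$$\cO(\cJ^j_{\{p\}}(V))\hp=\cO(V)[\delta_py,\ldots,\delta_p^jy]\hp\, ;$$
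cf. \cite[Proposition 1.4]{char}.
\end{enumerate}
The second fact holds for every $p$. Indeed, a $C$-point of
$\cJ^j_{\{p\}}(V)$ is a point of $V$ in the ring of Witt vectors of length
$j+1$ over $C$, and this ring is a nilpotent thickening of $C$ whenever $p$ is
nilpotent in $C$.

Let $X$ be smooth and quasi-projective over $R$, with geometrically connected
fibers. Gluing the $\cJ^r(U)\hp$ over an affine open covering of $X$ gives a
formal scheme $\cJ^r(X)\hp$, whose ring of global functions we call
$\cO_p^r(X)$. The choice of covering plays no role below: Lemma
\ref{expansion} holds for any covering, and the functions we construct are
defined on all affine open sets at once.

\subsection{$\delta_{\cP}$-functions}
A point $P\in X(R)$ is {\it uniform} if, on some affine neighborhood, its
ideal is generated by a tuple $T$ of \'etale coordinates. The point $P$ has a
canonical lift to $\cJ^r$. By (J1), the completion along this lift is
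$R[[t]]$, where $t=(t_n)_{n\mid\cP^r}$ and $t_n=\delta^iT$ for $n=\cP^i$.
We obtain {\it expansion maps} $\cO^r_p(X)\ra\bZ_p[[t]]$ that commute with the
$\phi_n$.

Put $T_n=\phi_nT$. For $a$ in the ideal $(t)$ we have
$\phi_pa\equiv p\delta_pa$ modulo $(t)^2$. By induction,
\begin{equation}\label{linear}
T_n\equiv n\,t_n \bmod (t)^2\, .
\end{equation}

\begin{lemma}\label{expansion}
The formal scheme $\cJ^r(X)\hp$ is flat over $\bZ_p$, and the expansion map
$\cO^r_p(X)\ra\bZ_p[[t]]$ is injective.
\end{lemma}

\begin{proof}
Over $\bZ_{(p)}$, giving $\delta_q$ for $q\neq p$ amounts to giving an
arbitrary ring homomorphism $\phi_q$. The commutation relations then say that
these $\phi_q$ commute with each other and with $\delta_p$. So the universal
prolongation system of an affine $U$ is obtained by taking a copy
$\phi_m\cO(U)$ of $\cO(U)$ for each $m$ prime to $p$, and then forming jets
with respect to $p$. That is,
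$$
\cJ^r(U)\hp=\cJ^{r_p}_{\{p\}}(U^M)\hp\, ,\qquad
M=\{m:\ m\mid\cP^r,\ p\nmid m\}\, .
$$
By (J2), $\cJ^r(X)\hp$ is flat, and its special fiber is a Zariski locally
trivial bundle of affine spaces over an open subset of $(X\otimes\bF_p)^M$.
This fiber is therefore integral, so its functions embed in its completed
local ring $\bF_p[[t]]$. Thus a function $f$ with zero expansion has the form
$pf'$, and $f'$ again has zero expansion. Iterating, we get $f=0$.
\end{proof}

\begin{definition}
A family $f=(f_p)\in\prod_p\cO^r_p(X)$ can be {\it analytically continued
along $P$} if the expansions of all the $f_p$ along $P$ equal one series
$f_0\in R[[t]]$. Such a family is a {\it $\delta_{\cP}$-function} of order
$r$.
\end{definition}

Let $A$ be a $\delta_{\cP}$-ring, and let $Q\in X(A\hp)$ lie in an affine open
set $U$. The universal property gives a map $\cO(\cJ^r(U))\hp\ra A\hp$, and
the image of $f_p$ is the {\it value} $f_p(Q)$.

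\subsection{$\delta_{\cP}$-characters}
Suppose that $X=G$ is a group whose origin is uniform, and let $\cG$ be its
formal group law in the coordinate $T$. The group law $\mu$ induces a map
$\mu^*:R[[t]]\ra R[[t',t'']]$ commuting with the $\phi_n$, so that
$\mu^*T_n=\cG(T'_n,T''_n)$.

\begin{definition}
A {\it $\delta_{\cP}$-character} of $G$ is a $\delta_{\cP}$-function $f$,
continued along the origin, such that $\mu^*f_0=f_0(t')+f_0(t'')$.
\end{definition}

By Lemma \ref{expansion} for $G\times G$, this condition is equivalent to the
identity $\mu^*f=pr_1^*f+pr_2^*f$ required in \cite{BS}. The characters of
all orders form an $R[\phi]$-module ${\bf X}^\infty_{\cP}(G)$.

\section{Main results}

\subsection{The three groups}
From now on $G$ is $\bG_a$, $\bG_m$, or an elliptic curve $E$ over $R$ in
Weierstrass form. The group law is always written additively. As uniform
coordinate at the origin we take $T=x$, $x-1$, $-x/y$, respectively.

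Let $\pi$ be the $p$-power Frobenius endomorphism of $G\otimes\bF_p$, and let
$a_p$ be its trace when $G=E$. Define a polynomial of degree $s$ by
$$
\chi_p(z)=\begin{cases}
p & \text{if } G=\bG_a\, ,\\
p-z & \text{if } G=\bG_m\, ,\\
p-a_pz+z^2 & \text{if } G=E\, .
\end{cases}
$$
The next lemma is the only place where the proof of (A), (B) and (D)
distinguishes between the groups.

\begin{lemma}\label{frobenius}
We have $\chi_p(\pi)=0$, and no root of $\chi_p$ is a root of unity. If
$F\in\bZ[z]$ and $F(\pi)$ vanishes on the formal group of $G\otimes\bF_p$,
then $\chi_p$ divides $F$ in $\bQ[z]$.
\end{lemma}

\begin{proof}
For $\bG_a$, multiplication by $p$ is zero and $\chi_p$ is a unit of $\bQ[z]$.
In the other two cases a non-zero endomorphism is a finite map, so the
hypothesis on $F$ means that $F(\pi)=0$. For $\bG_m$, the endomorphism ring is
$\bZ$ and $\pi=p$.

For $E$, Hasse's theorem says that $\chi_p(\pi)=0$ and that the complex roots
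of $\chi_p$ have absolute value $\sqrt p$; cf. \cite[V.2.3.1]{sil}. Let
$\alpha+\beta z\in\bZ[z]$ be the remainder of $F$ modulo $\chi_p$. Then
$\alpha=-\beta\pi$. Taking degrees gives $\alpha^2=p\beta^2$, and so
$\alpha=\beta=0$.
\end{proof}

The logarithm of $\cG$ and its compositional inverse have the form
$$
l(T)=\sum_{n\geq1}\frac{b_n}{n}T^n\, ,\qquad
\exp_G(T)=\sum_{n\geq1}\frac{c_n}{n!}T^n\, ,
$$
with $b_n,c_n\in R$ and $b_1=c_1=1$; cf. \cite[IV.5.5]{sil}. For every prime
$p$, including $p=2$,
\begin{equation}\label{val}
v_p(n)\leq v_p(n!)\leq n-1\, .
\end{equation}

Let $B$ be a $p$-adically complete $R$-algebra without $p$-torsion, and let
$G_1(B)$ be the kernel of $G(B)\ra G(B/pB)$. Since $p$ lies in the Jacobson
radical of $B$, the points of $G_1(B)$ lie in the coordinate neighborhood of
the origin. Thus $T$ identifies $G_1(B)$ with $pB$, equipped with the law
$\cG$. The numbers $p^n/n$ tend to zero and, by (\ref{val}), lie in $p\bZ_p$.
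So the series $l$ defines a homomorphism, functorial in $B$,
\begin{equation}\label{log}
l:G_1(B)\ra pB\, .
\end{equation}

\subsection{The fundamental character}
Let $U\subset G$ be any affine open set, and let $B^r=\cO(\cJ^r(U))\hp$. By
Lemma \ref{expansion}, this ring has no $p$-torsion. For $n\mid\cP^r$, the
homomorphism $\phi_n:\cO(U)\ra B^r$ is a point $\xi_n\in G(B^r)$. The
congruence $\phi_{pn}(a)\equiv\phi_n(a)^p$ mod $p$ says that
\begin{equation}\label{modp}
\xi_{pn}=\pi(\xi_n)\quad\text{in }G(B^r/pB^r)
\end{equation}
whenever $pn\mid\cP^r$. For
$\Lambda=\sum_{n\mid\cP^r}\lambda_n\phi_n\in\bZ[\phi]$, we use the group law to
form the point
$$
\Lambda\xi=\sum_n\lambda_n\xi_n\in G(B^r)\, .
$$
Expansion along the origin turns $\xi_n$ into the point of the formal group
with coordinate $T_n$. Hence $T(\Lambda\xi)$ becomes a series in $\bZ_p[[t]]$
without constant term, and
\begin{equation}\label{key}
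l(T(\Lambda\xi))=\sum_n\lambda_n\,l(T_n)=\Lambda\,l(T)\, .
\end{equation}

By (\ref{modp}), the point $\chi_p(\phi_p)\xi$ reduces modulo $p$ to
$\chi_p(\pi)\xi_1=0$. So (\ref{log}) allows us to define
\begin{equation}\label{psip}
\psi_p=\frac1p\,l\bigl(\chi_p(\phi_p)\xi\bigr)\in B^{se_p}\, .
\end{equation}
This formula is compatible with shrinking $U$, and therefore defines a global
function $\psi_p\in\cO_p^{se_p}(G)$. Finally, we put
$$
\theta_p=\frac1p\chi_p(\phi_p)\, ,\qquad
\bar\psi_{\bar p}=\prod_{q\neq p}\theta_q\in\bZ_{(p)}[\phi]\, ,\qquad
\Theta=\prod_p\theta_p\in\bQ[\phi]\, .
$$

\begin{theorem}\label{existence}
The functions $\bar\psi_{\bar p}\psi_p$ are the components of a
$\delta_{\cP}$-character $\psi_G$ of order $se$, whose expansion is
$\Theta\,l(T)$.
\end{theorem}

\begin{proof}
By (\ref{key}), the expansion of $\psi_p$ is $\theta_p\,l(T)$. So the expansion
of $\bar\psi_{\bar p}\psi_p$ is $\Theta\,l(T)$, whatever $p$ is. This series
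has rational coefficients and lies in every $\bZ_p[[t]]$, so it lies in
$R[[t]]$. It is additive because each $l(T_n)$ is.
\end{proof}

Comparing expansions and using Lemma \ref{expansion}, we see that $\psi_G$ is
the fundamental character of \cite{BS} up to a unit of $R$. In their notation
it is $x$ for $\bG_a$ and $-\psi^e_m$ for $\bG_m$. For $E$ it is
$\psi_E^{2e}$, up to the scaling of $l$ that results from the choice of $T$.

\subsection{Classification}

\begin{theorem}\label{main}
For each $\delta_{\cP}$-character $f$ of $G$ there is exactly one
$\rho\in R[\phi]$ with $f=\rho\psi_G$.
\end{theorem}

\begin{corollary}
The map $\rho\mapsto\rho\psi_G$ is an isomorphism of $R[\phi]$-modules
$R[\phi]\ra{\bf X}^\infty_{\cP}(G)$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ have order $r$ and expansion $f_0\in R[[t]]$.

\smallskip
\noindent{\it Claim 1. We have $f_0=\Lambda\,l(T)$ for a unique
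$\Lambda=\sum_{n\mid\cP^r}\lambda_n\phi_n\in\bQ[\phi]$.}

By (\ref{linear}), the series $u_n=l(T_n)$, $n\mid\cP^r$, form a system of
variables for $\bQ[[t]]$. They satisfy $\mu^*u_n=u_n'+u_n''$. An additive power
series in characteristic zero is a linear form, so $f_0=\sum\lambda_nu_n$.

\smallskip
\noindent{\it Claim 2. Each $\theta_p$ divides $\Lambda$ in $\bQ[\phi]$.}

For this claim we may multiply $\Lambda$ by a non-zero integer. So assume that
$\Lambda\in\bZ[\phi]$ and $\Lambda\,l(T)\in p\bZ_p[[t]]$. By (\ref{key}) and
(\ref{val}),
$$
T(\Lambda\xi)=\exp_G\bigl(\Lambda\,l(T)\bigr)\in p\bZ_p[[t]]\, ,
$$
where the substitution converges $(t)$-adically. Thus $\Lambda\xi$ vanishes in
$G(\bF_p[[t]])$. Write $\Lambda=\sum_{p\nmid m}F_m(\phi_p)\phi_m$ with
$F_m\in\bZ[z]$. By (\ref{modp}),
$$
\sum_{p\nmid m}F_m(\pi)\,\xi_m=0\quad\text{in }G(\bF_p[[t]])\, .
$$
By (\ref{linear}), the coordinates $T_m$ of the points $\xi_m$, $p\nmid m$,
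are part of a system of variables for $\bF_p[[t]]$. Setting all but one of
them equal to zero, we find that each $F_m(\pi)$ vanishes on the formal group.
By Lemma \ref{frobenius}, $\chi_p$ divides each $F_m$, and the claim follows.

\smallskip
The $\theta_p$ are polynomials in different variables, so they are pairwise
coprime. Hence $\Lambda=\rho\Theta$ for a unique
$\rho=\sum\rho_n\phi_n\in\bQ[\phi]$.

\smallskip
\noindent{\it Claim 3. All the $\rho_n$ lie in $R$.}

Set $t_n=0$ for $n>1$. This is the map to the $\delta_{\cP}$-ring $R[[T]]$ in
which $\phi_pT=T^p$, so it sends $T_n$ to $T^n$. As $\Theta$ has constant term
$1$, the image of $\Theta\,l(T)\in R[[t]]$ is a series
$g(T)=T+\cdots\in R[[T]]$. The image of $f_0$ is then
$\sum\rho_n\,g(T^n)\in R[[T]]$. Its coefficient of $T^n$ is $\rho_n$ plus an
$R$-linear combination of the $\rho_m$ with $m<n$. The claim follows by
induction.

\smallskip
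Now $f$ and $\rho\psi_G$ are characters with the same expansion, and they
coincide by Lemma \ref{expansion}. The uniqueness of $\rho$ follows from that
of $\Lambda$.
\end{proof}

\subsection{Analytic continuation and solutions}
Let $N$ be prime to the elements of $\cP$. Let $A=R[\zeta_N]$ be the
$\delta_{\cP}$-ring with $\phi_q\zeta_N=\zeta_N^q$, and let $C=A\hp$. This is a
finite free $\bZ_p$-algebra on which each $\phi_q$ has finite order.

The subgroup $G_1(C)$ has finite index in $G(C)$. So (\ref{log}) extends
uniquely to a homomorphism
$$
\log_p:G(C)\ra C\otimes\bQ\, ,
$$
which commutes with the $\phi_n$. Since $\exp_G$ converges on $p^2C$, the map
$\log_p$ is injective on the finite index subgroup where $T\in p^2C$. Its
kernel is therefore $G(C)_{tors}$.

As $C$ is semilocal, each $Q\in G(C)$ lies in an affine open set. Evaluation
at $Q$ sends $\xi_n$ to $\phi_nQ$, so (\ref{psip}) gives
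$\psi_p(Q)=\theta_p\log_pQ$. For $f=\rho\psi_G$ we deduce that
\begin{equation}\label{values}
f_p(Q)=\rho\,\Theta\log_pQ\, .
\end{equation}

\begin{theorem}\label{continuation}
Let $f=\rho\psi_G$ and $P\in G(R)$. If $G=\bG_a$, then $f$ can be analytically
continued along $P$. If $G=\bG_m$ or $G=E$, this is possible precisely when
$P$ is torsion or $\rho(1)=0$.
\end{theorem}

\begin{corollary}
Let $G\neq\bG_a$, and let $P\in G(R)$ have infinite order. The characters that
can be continued along $P$ correspond to the augmentation ideal of $R[\phi]$.
In particular, they do not depend on $P$.
\end{corollary}

The proof uses the following classical result: {\it if $G=\bG_m$ or $G=E$, and
$P\in G(R)$ has infinite order, then $\log_pP\notin\bQ$.} It is due to Mahler
\cite{mahler} for $\bG_m$, and to Bertrand \cite{ber} for $E$. It also follows
from \cite[Theorem 2.2]{FP} applied to $\bG_a\times G$.

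\begin{proof}[Proof of Theorem \ref{continuation}]
Translation carries $T$ to a uniform coordinate at $P$. Since $\phi_nP=P$,
expanding along $P$ in this coordinate replaces the formal points $\xi_n$ by
$P+\xi_n$. This adds the point $\chi_p(1)P\in G_1(\bZ_p)$ to the argument of
$l$ in (\ref{psip}), and so adds the constant $\psi_p(P)$ to the expansion of
$\psi_p$. Consequently, the expansion of $f_p$ along $P$ is $f_p(P)+f_0$.

Thus $f$ can be continued along $P$ exactly when the numbers $f_p(P)$ all
equal one element of $R$. By (\ref{values}) with $N=1$,
$$
f_p(P)=\rho(1)\,\Theta(1)\log_pP\, ,
$$
and $\Theta(1)\in\bQ^\times$ by Lemma \ref{frobenius}. For $\bG_a$, this
number is $\rho(1)P\in R$. For the other groups, it is zero if $P$ is torsion
or $\rho(1)=0$, and it is irrational otherwise.
\end{proof}

\begin{theorem}\label{kernel}
Let $A=R[\zeta_N]$ and $A_{\cP}=\prod_pA\hp$. The homomorphism
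$G(A_{\cP})\ra A_{\cP}$ defined by $\psi_G$ has kernel $G(A_{\cP})_{tors}$.
\end{theorem}

\begin{proof}
The eigenvalues of $\phi_q$ on $A\hp\otimes\bQ$ are roots of unity. By Lemma
\ref{frobenius}, each $\theta_q$ is invertible on this space, and hence so is
$\Theta$. By (\ref{values}), the kernel in question is the product of the
kernels of the maps $\log_p$.
\end{proof}

\section{Final Remarks and Questions}

\begin{remark}
The proof in \cite{BS} factors $\chi_p$ over $\bQ_p$, and uses that the
coefficients $a_{p^\nu}$ of the $L$-series are $p$-adic units. Both steps
require $p$ to be ordinary. But the common expansion of a
$\delta_{\cP}$-character has rational coefficients. After clearing
denominators, the $F_m(\pi)$ in Claim 2 are therefore endomorphisms of the
curve itself, and they have degrees. This is why the height of the formal
group never enters our argument.
\end{remark}

\begin{remark}
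Let $X$ be a smooth projective curve over $R$, with geometrically connected
fibers of genus $g\geq2$ and a uniform point $P$. Remark 4.3 of \cite{BS} asks
whether $X$ always has a non-constant $\delta_{\cP}$-function, and whether
there is one with a Dirac decomposition. Formula (\ref{psip}) shows that both
answers are yes.

Let $j:X\ra J$ be the embedding into the Jacobian with $j(P)=0$. Take for
$\chi_p$ the characteristic polynomial of the Frobenius $\pi$ of
$J\otimes\bF_p$, so that $\chi_p(\pi)=0$; cf. \cite[\S 19]{mumford}. Define
$\theta_p$, $\bar\psi_{\bar p}$ and $\Theta$ as before. Take for $l$ the formal
primitive, vanishing at the origin, of a non-zero invariant $1$-form $\omega$
on $J$. By Euler's identity, the part of $l$ of degree $n$ has coefficients in
$\frac1nR$, so the map (\ref{log}) is defined for $J$. The points $j(\xi_n)$
satisfy (\ref{modp}), and we obtain functions
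$$
\eta_p=\frac1p\,l\bigl(\chi_p(\phi_p)\,j(\xi)\bigr)\in\cO_p^{2ge_p}(X)\, .
$$
All the $\bar\psi_{\bar p}\eta_p$ have the expansion $\Theta L(T)$, where
$L(T)\neq0$ is the primitive of $j^*\omega$ vanishing at $P$. They therefore
form a $\delta_{\cP}$-function with a Dirac decomposition. It is non-constant,
because $\Theta\neq0$ and the $T_n$ are independent variables over $\bQ$.
\end{remark}

\begin{remark}
Applied to an abelian scheme over $R$ with uniform origin, the same
construction attaches a $\delta_{\cP}$-character to every invariant $1$-form.
We do not claim that these generate all the characters in dimension at least
two. There, an additive series need not be the logarithm of a point, which
Claim 2 requires. What is the module of all $\delta_{\cP}$-characters in that
case?
\end{remark}

\begin{thebibliography}{99}

\bibitem{ber} D. Bertrand, {\it Sous-groupes \`a un param\`etre $p$-adique de
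vari\'et\'es de groupe}, Invent. Math. 40 (1977), 171--193.

\bibitem{borger} J. Borger, {\it The basic geometry of Witt vectors. II:
Spaces}, Math. Ann. 351 (2011), 877--933.

\bibitem{BB} J. Borger and A. Buium, {\it Differential forms on arithmetic jet
spaces}, Selecta Math. (N.S.) 17 (2011), 301--335. Numbering as in
arXiv:0908.2512.

\bibitem{char} A. Buium, {\it Differential characters of abelian varieties
over $p$-adic fields}, Invent. Math. 122 (1995), 309--340.

\bibitem{frob} A. Buium, {\it Differential characters and characteristic
polynomial of Frobenius}, J. Reine Angew. Math. 485 (1997), 209--219.

\bibitem{BS} A. Buium and S. R. Simanca, {\it Arithmetic Laplacians}, Adv.
Math. 220 (2009), 246--277. Numbering as in arXiv:0805.0256.

\bibitem{coleman} R. F. Coleman, {\it Torsion points on curves and $p$-adic
abelian integrals}, Ann. of Math. 121 (1985), 111--168.

\bibitem{DS} N. Dogra and A. Saha, {\it Arithmetic jet spaces and the
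unramified Zilber--Pink conjecture for subvarieties of abelian varieties},
arXiv:2610.17325.

\bibitem{FP} C. Fuchs and D. H. Pham, {\it The $p$-adic analytic subgroup
theorem revisited}, arXiv:1502.00768.

\bibitem{GPS} L. Gurney, S. Pandit and A. Saha, {\it Delta characters and
filtered isocrystals}, arXiv:2609.28365.

\bibitem{honda} T. Honda, {\it On the theory of commutative formal groups},
J. Math. Soc. Japan 22 (1970), 213--246.

\bibitem{hru} E. Hrushovski, {\it The Manin--Mumford conjecture and the model
theory of difference fields}, Ann. Pure Appl. Logic 112 (2001), 43--115.

\bibitem{mahler} K. Mahler, {\it Ein Beweis der Transzendenz der $P$-adischen
Exponentialfunktion}, J. Reine Angew. Math. 169 (1933), 61--66.

\bibitem{mumford} D. Mumford, {\it Abelian Varieties}, Oxford University
Press, 1970.

\bibitem{sil} J. H. Silverman, {\it The Arithmetic of Elliptic Curves}, 2nd
ed., Graduate Texts in Mathematics 106, Springer, 2009.

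\end{thebibliography}

\end{document}
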